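\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Isothermal alignment dynamics in the whole space]
{Self-similar spreading and the flocking threshold for isothermal alignment dynamics in the whole space}
\author{Claude}
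\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of a flock of finite mass governed by the isothermal Euler-alignment system in $\R^N$, with the Cucker-Smale weight $(1+|x|^2)^{-\beta/2}$. For $0<\beta\le1$, every admissible weak solution spreads like $t^{1/(2-\beta)}$ and, after rescaling, converges in relative entropy to the minimizer of an interaction free energy. For $\beta>1$, it spreads like $t\sqrt{\log t}$ and becomes Gaussian. The velocities align if and only if $\beta<1$. In that range we also prove that solutions of the kinetic Fokker-Planck-alignment equation in the whole space relax to the same profile times a Maxwellian. No smallness, smoothness or dispersion assumption is made.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the isothermal Euler-alignment system on $\R_+\times\R^N$, $N\ge1$,
\begin{equation}\label{eq:EA}
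\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho=\mathcal D(u,\rho),
\end{cases}
\end{equation}
for a density $\rho$ and a velocity $u$. The alignment force is
\begin{equation}\label{eq:force}
\mathcal D(u,\rho)(x)=\rho(x)\int_{\R^N}\phi(x-y)\big(u(y)-u(x)\big)\rho(y)\,\dd y,
\end{equation}
and $\phi$ is the weight of Cucker and Smale \cite{CS},
\begin{equation}\label{eq:phi}
\phi(x)=\mu\langle x\rangle^{-\beta},\qquad \langle x\rangle=\sqrt{1+|x|^2},\qquad \mu>0,\quad\beta>0.
\end{equation}
The linear pressure is the one produced by kinetic flocking models with noise \cite{KMT}. The total mass is finite, and units are chosen so that it equals one.

Without pressure, the flocking question has a classical answer. If the weight is not integrable at infinity, that is if $\beta\le1$, then velocities align and the flock keeps a bounded diameter \cite{HL,TT}. The proof rests on a maximum principle for the velocity. Pressure destroys this principle. It also pushes the agents apart, which weakens the interaction that should align them.

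Most results with pressure are set where the flock cannot thin out. Small smooth solutions on the torus converge to a constant state \cite{Choi,CTT}. So do one-dimensional periodic entropy solutions with density bounded above and below \cite{ACC}. In $\R^N$, small perturbations of a positive constant density were treated for strongly singular weights in \cite{BMTX,BTX}; see also \cite{CJ}.

Less is known for a finite mass in open space. Amadori and Christoforou \cite{AC} prove flocking in one dimension for a constant weight, in a formulation where the density stays bounded below on a bounded interval. Tadmor \cite{Tad} treats a general class of pressures whose internal energy is dissipated by the alignment. This excludes \eqref{eq:EA}, and his decay estimate depends on a bound for the diameter of the support. Asymptotic profiles are known in two limiting cases, and both are Gaussian: see Carles, Carrapatoso and Hillairet \cite{CCH} for $\mu=0$, and Chauleur \cite{Cha} for linear damping, which corresponds to $\beta=0$. For a decaying weight it has, to our knowledge, remained open whether the flock aligns, how fast it spreads, and what shape it takes. We answer these three questions for every $\beta>0$ and every $N$.

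For vector fields $g,h$, write
\begin{equation}\label{eq:form}
(g,h)_\rho=\frac12\iint\phi(x-y)\big(g(x)-g(y)\big)\cdot\big(h(x)-h(y)\big)\rho(x)\rho(y)\,\dd x\,\dd y,
\qquad \|g\|_\rho^2=(g,g)_\rho .
\end{equation}
We call $(\rho,u)$ an \emph{admissible solution} of \eqref{eq:EA} if it is a distributional solution with $\rho\ge0$ and $\int\rho\,\dd x=1$, if $\int\rho(|x|^2+|u|^2+|\log\rho|)\,\dd x$ belongs to $L^\infty_{\rm loc}(0,\infty)$, and if
\begin{equation}\label{eq:energyEA}
\frac{\dd}{\dd t}\int\Big(\frac12\rho|u|^2+\rho\log\rho\Big)\dd x\le-\|u\|_\rho^2\qquad\text{in }\mathcal D'(0,\infty).
\end{equation}
Momentum is conserved, so after a Galilean change of frame we always assume
\begin{equation}\label{eq:center}
\int\rho u\,\dd x=\int x\rho\,\dd x=0 .
\end{equation}
Limits as $t\to\infty$ are taken outside a null set of times.

For $0<\beta\le1$, put $p=2-\beta$ and define, on probability densities,
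\begin{equation}\label{eq:F}
\cF(\varrho)=\int\varrho\log\varrho\,\dd y+\cW(\varrho),\qquad
\cW(\varrho)=\frac1{2p}\iint|y-y'|^p\varrho(y)\varrho(y')\,\dd y\,\dd y' .
\end{equation}
This functional has exactly one centered minimizer $B_\beta$ (Lemma \ref{lem:profile}). Let $\cM(y)=(2\pi)^{-N/2}e^{-|y|^2/2}$.

\begin{theorem}[Asymptotic behavior]\label{thm:euler}
Let $N\ge1$ and let $(\rho,u)$ be an admissible solution of \eqref{eq:EA}--\eqref{eq:phi} satisfying \eqref{eq:center}. The following hold as $t\to\infty$.
\begin{enumerate}
\item Heavy tails, $0<\beta\le1$: with
\begin{equation}\label{eq:R}
R(t)=\Big(\frac{(2-\beta)\,t}{\mu}\Big)^{\frac1{2-\beta}},\qquad \bar\rho(t,x)=\frac1{R^{N}}B_\beta\Big(\frac xR\Big),
\end{equation}
we have
\begin{equation}\label{eq:heavy}
\int\rho\log\frac{\rho}{\bar\rho}\,\dd x+\int\rho\Big|u-\frac xt\Big|^2\dd x\to0,\qquad
\int\Big|\frac xR\Big|^{2-\beta}\rho\,\dd x\to\int|y|^{2-\beta}B_\beta\,\dd y .
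\end{equation}
\item Thin tails, $\beta>1$: let $R''=1/R$, $R(0)=1$, $R'(0)=0$, so that $R\sim t\sqrt{2\log t}$, and let $\bar\rho=R^{-N}\cM(x/R)$. Then
\begin{equation}\label{eq:thin}
\int\rho\log\frac{\rho}{\bar\rho}\,\dd x+\int\rho\Big|u-\frac{R'}{R}x\Big|^2\dd x\to0 .
\end{equation}
\item Flocking threshold:
\begin{equation}\label{eq:threshold}
\int\rho|u|\,\dd x\to
\begin{cases}
0,&\beta<1,\\
\mu^{-1}\int|y|B_1\,\dd y>0,&\beta=1,\\
+\infty,&\beta>1.
\end{cases}
\end{equation}
For $\beta<1$ we have, moreover, $\int\rho|u|^q\,\dd x\to0$ for every $1\le q<2$.
\end{enumerate}
In all cases $\|\rho(t)-\bar\rho(t)\|_{L^1}\to0$.
\end{theorem}

\begin{remark}
The exponent $\beta=1$ belongs to the flocking range of the pressureless system, but no admissible solution of \eqref{eq:EA} flocks there. In dimension one the critical profile is explicit: $B_1(y)=\frac14\operatorname{sech}^2(y/2)$. The proof of part (2) also applies when $\mu=0$. For admissible solutions it strengthens the weak convergence of \cite{CCH} to convergence in entropy.
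\end{remark}

Our second result is about the kinetic counterpart of \eqref{eq:EA}, the Fokker-Planck-alignment equation
\begin{equation}\label{eq:FPA}
\partial_tf+v\cdot\nabla_xf=\Div_v\big(a\nabla_vf+(av-b)f\big),\qquad a=\phi*\rho,\quad b=\phi*(\rho u),
\end{equation}
where $\rho=\int f\,\dd v$ and $\rho u=\int vf\,\dd v$. Shvydkoy \cite{Sh1,Sh2} proved relaxation of large solutions to a Maxwellian on the torus. In the whole space, Duan, Fornasier and Toscani \cite{DFT} treated small perturbations of a global Maxwellian, which have infinite mass. For finite mass there is no equilibrium to relax to, and the collision rate $a$ degenerates as the flock spreads.

We call a distributional solution $f\ge0$ of \eqref{eq:FPA} \emph{admissible} if it has unit mass, if $\iint(|x|^2+|v|^2+|\log f|)f\,\dd x\,\dd v$ belongs to $L^\infty_{\rm loc}(0,\infty)$, and if
\begin{equation}\label{eq:energyFPA}
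\frac{\dd}{\dd t}\iint f\log\frac f{\cM(v)}\,\dd x\,\dd v\le-\|u\|_\rho^2-\iint a\,\frac{|\nabla_vf+(v-u)f|^2}{f}\,\dd x\,\dd v\qquad\text{in }\mathcal D'(0,\infty).
\end{equation}

\begin{theorem}[Kinetic relaxation]\label{thm:kinetic}
Let $N\ge1$ and $0<\beta<1$. Every bounded probability density $f_0$ on $\R^{2N}$ with finite second moments is the initial value of a global admissible solution of \eqref{eq:FPA}. Every admissible solution, normalized by \eqref{eq:center}, satisfies
\begin{equation}\label{eq:kin}
\iint f\log\frac{f}{\bar\rho(t,x)\cM(v-x/t)}\,\dd x\,\dd v\to0,\qquad
\big\|f(t)-\bar\rho(t)\cM\big\|_{L^1(\R^{2N})}\to0
\end{equation}
as $t\to\infty$, with $\bar\rho$ given by \eqref{eq:R}.
\end{theorem}

\begin{remark}\label{rem:idea}
The proof has a parallel in an idea of Bai, Tan and Xue \cite{BTX}. For the weight $|x|^{-N-\alpha}$, $0<\alpha\le1$, they show that pressure and alignment together make the density diffuse with order $2-\alpha$. They capture this by adding to the energy a cross term $\int u\cdot\nabla\Lambda^{-\alpha}\sigma$, where $\sigma$ measures the density perturbation and $\Lambda=\sqrt{-\Delta}$. Around a density $\rho_*$, their diffusion needs a time $t\sim\mu\rho_*R^{2-\alpha}$ to cover a length $R$. The formal substitution $\rho_*=R^{-N}$, $\beta=N+\alpha$ gives the scale \eqref{eq:R}.

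Far from equilibrium we use the cross term
\[
\int\rho u\cdot(x-RT)\,\dd x ,
\]
where $T$ is the Brenier map from $\rho$ to the profile. If $\rho=\bar\rho(1+\sigma)$ with $\sigma$ small and $\bar\rho$ nearly constant, then $x-RT\approx\nabla\Lambda^{-2}\sigma$, so this is a nonlinear corrector of the same family. Such a term was used by Carrillo, Choi and Tse \cite{CCT} for damped Euler equations with confinement, and a kinetic version appears in Lu's work on the Langevin equation \cite{Lu}. The gain of integrability that it yields is related to Serre's compensated integrability \cite{Ser}.

Two difficulties are specific to the present problem. The friction depends on the solution and degenerates, and a fixed amount of energy might escape to infinity on a vanishing amount of mass. We deal with both through the monotonicity formula of Proposition \ref{prop:mono}, which identifies $\cF$ and replaces any dispersion bound.
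\end{remark}

\begin{remark}
We obtain no rate of convergence in \eqref{eq:heavy}, \eqref{eq:thin} or \eqref{eq:kin}, and we do not claim that $\int\rho|u|^2\,\dd x\to0$. Theorem \ref{thm:euler} describes every admissible solution but does not assert that one exists for given data. Pressures $\rho^\gamma$ with $\gamma>1$, and the kinetic equation with $\beta\ge1$, are not covered.
\end{remark}

Section \ref{sec:pre} collects facts on optimal transport, on the profile, and on entropy in the velocity variable. Section \ref{sec:apriori} derives the estimate for the cross term and the monotonicity formula, for both models at once. The theorems are proved in Section \ref{sec:asymp}, except for the existence of kinetic solutions, which is in the appendix.

\section{Preliminary}\label{sec:pre}
We use the following results of Brenier \cite{Bre} and McCann \cite{Mc}; see also \cite[Chapters 2, 4 and 5]{Vil}.

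\begin{lemma}[Optimal transport]\label{lem:OT}
Let $\rho,\nu$ be probability densities on $\R^N$ with finite second moments. There is a convex function $\psi$ whose gradient $T=\nabla\psi$ pushes $\rho$ forward to $\nu$, and $T$ is unique $\rho$-a.e. The coupling $(x,T(x))$ maximizes $\int x\cdot y\,\dd\pi$ among all couplings $\pi$ of $\rho$ and $\nu$. The gradient of the Legendre transform $\psi^*$ is the corresponding map from $\nu$ to $\rho$. If $\nabla^2\psi$ denotes the absolutely continuous part of the nonnegative matrix measure $D^2\psi$, then
\begin{equation}\label{eq:MA}
\rho=\nu(T)\det\nabla^2\psi\qquad\rho\text{-a.e.}
\end{equation}
For $0\le\sigma\le1$, the image $\rho_\sigma$ of $\rho$ under $(1-\sigma)x+\sigma T$ has a density. If $\rho$ and $\nu$ have finite entropy, then
\begin{equation}\label{eq:interp}
\int\rho_\sigma\log\rho_\sigma=\int\rho\log\rho-\int\rho\log\det\big((1-\sigma)\Id+\sigma\nabla^2\psi\big).
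\end{equation}
\end{lemma}

The next lemma is a standard application of McCann's displacement convexity. We give the proof because the endpoint $p=1$ is needed.

\begin{lemma}[The profile]\label{lem:profile}
Let $1\le p<2$, and consider $\cF$ on probability densities with finite $p$-th moment.
\begin{enumerate}
\item We have $\int\varrho\log\varrho\ge-\frac12\cW(\varrho)-C$. In particular $\cF_*=\inf\cF$ is finite.
\item There is a unique centered minimizer $B=B_\beta$. It is continuous and positive, and $B=c\exp(-\frac1p|\cdot|^p*B)$ for a constant $c$.
\item If $\varrho_n$ are centered and $\cF(\varrho_n)\to\cF_*$, then $\int\varrho_n\log(\varrho_n/B)\to0$ and $\int|y|^p\varrho_n\to\int|y|^pB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For centered $\varrho$, Jensen's inequality gives $|\cdot|^p*\varrho\ge|y|^p$, hence $\cW(\varrho)\ge\frac1{2p}\int|y|^p\varrho$. The entropy of $\varrho$ relative to the normalized $e^{-|y|^p/(4p)}$ is nonnegative, and (1) follows.

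Let $\varrho_n$ be a centered minimizing sequence. Its entropies and $p$-th moments are bounded, so a subsequence converges weakly in $L^1$ to a probability density $B$. Both terms of $\cF$ are lower semicontinuous along it. Hence $B$ is a minimizer, and each term converges. Convergence of $\cW(\varrho_n)$ makes $|y-y'|^p$ uniformly integrable for $\varrho_n\otimes\varrho_n$. Since a fixed ball carries half of the mass, $|y|^p$ is uniformly integrable for $\varrho_n$. Thus $B$ is centered, and $\int g\varrho_n\to\int gB$ for every continuous $g$ with $|g|\le C(1+|y|^p)$.

Let $B$ be any centered minimizer, let $G=c\exp(-\frac1p|\cdot|^p*B)$ have mass one, and put $\varrho=B+\eps(G-B)$. Expanding the quadratic term and using the convexity of relative entropy, we get
\[
0\le\cF(\varrho)-\cF(B)=\int\varrho\log\frac\varrho G-\int B\log\frac BG+O(\eps^2)\le-\eps\int B\log\frac BG+O(\eps^2).
\]
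So $B=G$. In particular $B$ is continuous, positive, and at most $ce^{-|y|^p/p}$.

Let $\nabla\psi$ be the map between two centered minimizers. Along the interpolation of Lemma \ref{lem:OT} both terms of $\cF$ are convex in $\sigma$, so by minimality both are affine. By \eqref{eq:interp} and the strict concavity of $\log\det$, we have $\nabla^2\psi=\Id$ a.e. By symmetry $D^2\psi^*\ge\Id$, so $\nabla\psi$ is Lipschitz. It is therefore a translation, and this translation is the identity. This proves (2).

By uniqueness, the whole sequence in (3) converges as above. Take $g=\log B$ and $g=|y|^p$ to conclude.
\end{proof}

The last lemma compares three ways of measuring the distance to a Maxwellian.

\begin{lemma}\label{lem:velocity}
Let $g$ be a probability density on $\R^N$ with mean $u$, covariance matrix $\Theta$ and finite Fisher information. Put
\[
s=\int g\log\frac{g}{\cM(v-u)}\,\dd v,\qquad j=\int\frac{|\nabla g+(v-u)g|^2}{g}\,\dd v .
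\]
Then
\begin{gather}
0\le\tr\Theta-N-\log\det\Theta\le2s\le j,\label{eq:v1}\\
N-\tr\Theta\le\sqrt{Nj}-2s,\label{eq:v2}\\
|\tr\Theta-N|\le C(s+\sqrt s).\label{eq:v3}
\end{gather}
\end{lemma}

\begin{proof}
We have $2s=2\int g\log g+\tr\Theta+N\log2\pi$. Gaussians minimize $\int g\log g$ at fixed covariance, which gives the middle inequality in \eqref{eq:v1}. The last one is the logarithmic Sobolev inequality \cite{Gro}. Estimate \eqref{eq:v3} follows from \eqref{eq:v1}, since $z-1-\log z\ge c\min\{|z-1|,|z-1|^2\}$ for $z>0$.

Write $\int|\nabla g|^2/g=Nz$. Stam's inequality \cite{Sta} states that $\int g\log g\le\frac N2\log\frac{z}{2\pi e}$, so
\[
2s\le\tr\Theta-N+N\log z .
\]
Since $\int(v-u)\cdot\nabla g=-N$, we have $j=Nz-2N+\tr\Theta$, and $\tr\Theta\ge N/z$ by the Cauchy-Schwarz inequality. Thus $j\ge N(z^{1/2}-z^{-1/2})^2\ge N(\log z)^2$, which proves \eqref{eq:v2}.
\end{proof}

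\section{A priori estimates}\label{sec:apriori}
From now on we fix an admissible solution, either of \eqref{eq:EA} with $\beta>0$ (the \emph{fluid case}) or of \eqref{eq:FPA} with $0<\beta<1$ (the \emph{kinetic case}). Constants may depend on the solution but not on $t$. Differential inequalities are meant in $\mathcal D'(0,\infty)$.

\subsection{The moment system}
In the kinetic case, define $\Theta,s,j$ at each $(t,x)$ with $\rho>0$ by applying Lemma \ref{lem:velocity} to $g=f/\rho$. In the fluid case, set $\Theta=\Id$ and $s=j=0$. In both cases \eqref{eq:v1}--\eqref{eq:v3} hold, and
\begin{equation}\label{eq:moment}
\partial_t\rho+\Div(\rho u)=0,\qquad
\partial_t(\rho u)+\Div(\rho u\otimes u+\rho\Theta)=F,
\end{equation}
where $F=\mathcal D(u,\rho)$. For \eqref{eq:FPA} this follows by integration against $1$ and $v$. Note that $|F|\le\mu\rho(|u|+\int\rho|u|)$ and $\int F\cdot g\,\dd x=-(u,g)_\rho$. Set
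\begin{gather*}
K=\frac12\int\rho|u|^2,\qquad S=\int\rho s,\qquad E=K+S+\int\rho\log\rho,\qquad Q=\int a\rho j,\\
I=\frac12\int|x|^2\rho,\qquad J=\int\rho u\cdot x ,
\end{gather*}
with $a=\phi*\rho$. Then \eqref{eq:energyEA} and \eqref{eq:energyFPA} both read
\begin{equation}\label{eq:E}
E'\le-\|u\|_\rho^2-Q .
\end{equation}
Test \eqref{eq:moment} with $|x|^2/2$ and $x$, multiplied by a cutoff. The moment bounds allow us to remove the cutoff. We find that $I$ and $J$ are locally Lipschitz, and
\begin{equation}\label{eq:virial}
I'=J,\qquad J'=2K+\int\rho\tr\Theta-(u,x)_\rho .
\end{equation}
Given a scale $R>0$, we write $\varrho(y)=R^N\rho(Ry)$. Then $\int\varrho\log\varrho=\int\rho\log\rho+N\log R$.

\subsection{The cross term}
Let $\nu$ be a continuous probability density supported in $\{|y|\le r\}$, and let $T=T_t$ be the Brenier map from $\rho(t)$ to $\nu$. Thus $|T|\le r$. Define
\[
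\cC(t)=\int\rho\,x\cdot T\,\dd x,\qquad
\cP(t)=N\int\rho\Big(\frac{\rho\det\Theta}{\nu(T)}\Big)^{1/N}\dd x .
\]
For smooth flows, the next estimate is a form of the second-derivative bound for the Wasserstein distance in \cite{CCT}. We need it for weak solutions and for matrix-valued pressure.

\begin{proposition}\label{prop:cross}
The function $\cC$ is locally Lipschitz, $\cP\in L^1_{\rm loc}(0,\infty)$, and
\begin{equation}\label{eq:cross}
\cC'=\int\rho u\cdot T\,\dd x,\qquad \cC''\ge\cP-(u,T)_\rho .
\end{equation}
\end{proposition}

\begin{proof}
We work on an interval $[t_1,t_2]\subset(0,\infty)$, in three steps.

\smallskip
\noindent\textbf{Step 1}: Regularization. Let $k_\eta=c\eta^{-N}e^{-\langle x/\eta\rangle}$ have mass one, so that $|\nabla k_\eta|\le k_\eta/\eta$. For $m=\rho u$ and $\mathbb P=\rho\Theta$, let $\rho_\eta,m_\eta,\mathbb P_\eta,F_\eta$ denote the convolutions in $x$ with $k_\eta$. By \eqref{eq:moment}, $\rho_\eta$ and $m_\eta$ are Lipschitz in time together with their space derivatives, and $\rho_\eta>0$. So $U=m_\eta/\rho_\eta$ is locally Lipschitz in $(t,x)$ and smooth in $x$. We have $\partial_t\rho_\eta+\Div(\rho_\eta U)=0$ and
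\begin{equation}\label{eq:acc}
\rho_\eta(\partial_tU+U\cdot\nabla U)=F_\eta-\Div\mathbb T,\qquad
\mathbb T=\mathbb P_\eta+(\rho u\otimes u)*k_\eta-\rho_\eta U\otimes U .
\end{equation}
The Cauchy-Schwarz inequality gives $\mathbb T\ge\mathbb P_\eta$ and
\[
|\nabla(\rho_\eta U\otimes U)|\le\frac C\eta\,\frac{(|m|*k_\eta)^2}{\rho_\eta}\le\frac C\eta\,(\rho|u|^2)*k_\eta .
\]
Hence $\mathbb T$ is bounded in $W^{1,1}(\R^N)$, uniformly on $[t_1,t_2]$.

The field $U$ is locally Lipschitz and $\int\rho_\eta|U|$ is bounded. By \cite[Proposition 8.1.8]{AGS}, its flow $X_t$ starting at time $t_1$ exists on $[t_1,t_2]$ for a.e.\ starting point, and pushes $\omega=\rho_\eta(t_1)\,\dd x$ forward to $\rho_\eta(t)$. By \eqref{eq:acc}, the acceleration $\ddot X_t=(\partial_tU+U\cdot\nabla U)(t,X_t)$ lies in $L^\infty(t_1,t_2;L^1(\omega))$.

\smallskip
\noindent\textbf{Step 2}: The estimate at fixed $\eta$. Let $T_{\eta,t}=\nabla\psi_{\eta,t}$ be the Brenier map from $\rho_\eta(t)$ to $\nu$, and let $\cC_\eta=\int\rho_\eta\,x\cdot T_\eta$. The pair $(X_{t'},T_{\eta,t}(X_t))$ couples $\rho_\eta(t')$ and $\nu$. Therefore
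\begin{equation}\label{eq:touch}
\cC_\eta(t')\ge\int X_{t'}\cdot T_{\eta,t}(X_t)\,\dd\omega,\qquad\text{with equality for }t'=t .
\end{equation}
It follows that $\cC_\eta$ is Lipschitz and $\cC_\eta'=\int m_\eta\cdot T_\eta$ a.e. It also follows that
\[
\frac{\cC_\eta(t+h)-2\cC_\eta(t)+\cC_\eta(t-h)}{h^2}\ge\int\Big(\int_{-1}^1(1-|\sigma|)\ddot X_{t+h\sigma}\,\dd\sigma\Big)\cdot T_{\eta,t}(X_t)\,\dd\omega .
\]
As $h\to0$, the inner integral converges to $\ddot X_t$ in $L^1_{\rm loc}(\dd t;L^1(\omega))$. Since $T_\eta$ is bounded, we obtain
\[
\cC_\eta''\ge\int(F_\eta-\Div\mathbb T)\cdot\nabla\psi_\eta\,\dd x .
\]
We integrate by parts with a cutoff, which is allowed because $\mathbb T$ is smooth and in $W^{1,1}$, and $\nabla\psi_\eta$ is bounded. The singular part of $D^2\psi_\eta$ is nonnegative and can be dropped. The arithmetic-geometric mean inequality and \eqref{eq:MA} then give
\begin{equation}\label{eq:Ceta}
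\cC_\eta''\ge\int F_\eta\cdot T_\eta+\int\mathbb P_\eta:\nabla^2\psi_\eta
\ge\int F_\eta\cdot T_\eta+N\int\Big(\frac{\rho_\eta\det\mathbb P_\eta}{\nu(T_\eta)}\Big)^{1/N}.
\end{equation}

\smallskip
\noindent\textbf{Step 3}: The limit $\eta\to0$. For a.e.\ $t$, the functions $\rho_\eta,m_\eta,\mathbb P_\eta,F_\eta$ converge in $L^1$ and a.e. Normalize $\psi_\eta(0)=0$. These potentials are $r$-Lipschitz, so any sequence $\eta\to0$ has a subsequence along which they converge locally uniformly to a convex $\psi$, with $\nabla\psi_\eta\to\nabla\psi$ a.e. The map $\nabla\psi$ pushes $\rho$ to $\nu$, so it equals $T$ a.e.\ on $\{\rho>0\}$. The same argument shows that $T_{\eta,t}$ is continuous in $t$ for local convergence in measure, so all integrals above are measurable in $t$.

Since $m$ and $F$ vanish where $\rho$ does, we get $\int m_\eta\cdot T_\eta\to\int m\cdot T$ and $\int F_\eta\cdot T_\eta\to-(u,T)_\rho$, with bounds uniform on $[t_1,t_2]$. By Fatou's lemma and the continuity of $\nu$, the lower limit of the last term in \eqref{eq:Ceta} is at least $\cP$. Finally $|\cC_\eta-\cC|\le Cr\eta$, because $\rho_\eta$ and $\rho$ admit a coupling with mean displacement $C\eta$. We test against a nonnegative function of $t$ and apply Fatou's lemma once more to obtain \eqref{eq:cross}.
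\end{proof}

The term $\cP$ serves two purposes. It controls the entropy, and it controls the friction exerted on the rough field $T$.

\begin{lemma}\label{lem:P}
Assume in addition that $\nu(y)\ge c(r-|y|)_+$ for some $c>0$. Let $R>0$, $0<\eps\le\frac12$ and $\theta=\min\{\beta,1\}$. Then, for a.e.\ $t$,
\begin{gather}
\int\rho\tr\Theta-R\cP\le\int\nu\log\nu-\int\varrho\log\varrho+2S+2N\eps-\eps R\cP,\label{eq:P1}\\
\|T\|_\rho^2\le C_\nu\big(\cP^\theta+Q\big).\label{eq:P2}
\end{gather}
\end{lemma}

\begin{proof}
Apply $z\ge1+\log z$ to $z=(1-\eps)R(\rho\det\Theta/\nu(T))^{1/N}$ and integrate against $N\rho$. Since $\int\rho\log\nu(T)=\int\nu\log\nu$, we get
\[
(1-\eps)R\cP\ge N+N\log(1-\eps)+\int\varrho\log\varrho+\int\rho\log\det\Theta-\int\nu\log\nu .
\]
Together with \eqref{eq:v1}, this gives \eqref{eq:P1}.

Let $\rho_1=\rho\mathbf 1_{\{j\le1\}}$. Where $j\le1$, the eigenvalues of $\Theta$ are at least $e^{-2}$ by \eqref{eq:v1}. Hence $\int\rho_1^{1+1/N}\le C_\nu\cP$.

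Suppose that $\theta<N$. Using $|T|\le r$ and $\phi(x)\le\mu|x|^{-\theta}$, we have
\[
\|T\|_\rho^2\le2r^2\iint\phi(x-y)\rho(x)\rho(y)\le2r^2\Big(\mu\iint\frac{\rho_1(x)\rho_1(y)}{|x-y|^\theta}+2Q\Big).
\]
By the Hardy-Littlewood-Sobolev inequality, the last integral is at most $C\|\rho_1\|_{L^q}^2$ with $q=2N/(2N-\theta)$. Interpolation between $L^1$ and $L^{1+1/N}$ gives $\|\rho_1\|_{L^q}^2\le(\int\rho_1^{1+1/N})^\theta$. This proves \eqref{eq:P2}.

It remains to treat $N=\theta=1$, which occurs only in the fluid case. Here $\rho_1=\rho$ and $T$ is nondecreasing. For $x<y$, the lower bound on $\nu$ gives
\[
|T(y)-T(x)|^2\le C_\nu\int_{T(x)}^{T(y)}\nu=C_\nu\int_x^y\rho\le C_\nu|x-y|\,\rho^*(x),
\]
where $\rho^*$ is the uncentered maximal function of $\rho$. Thus $\|T\|_\rho^2\le C_\nu\int\rho\rho^*\le C_\nu\int\rho^2\le C_\nu\cP$.
\end{proof}

\subsection{A monotonicity formula}\label{sec:mono}
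In this subsection $0<\beta\le1$, $p=2-\beta$, and $R$ is given by \eqref{eq:R}. Put
\[
\lambda=\frac{R'}R=\frac1{pt},\qquad w=u-\lambda x,\qquad\text{so that}\quad\lambda'=-p\lambda^2,\quad\mu\lambda R^p=1 .
\]
The function $W(z)=\frac\mu p\langle z\rangle^p$ is convex, and $\nabla W(z)=\phi(z)z$. Let
\[
V=\frac12\iint W(x-y)\rho(x)\rho(y)\,\dd x\,\dd y .
\]
The continuity equation for $\rho(x)\rho(y)$ and the identity $\phi(z)|z|^2=pW(z)-\phi(z)$ give
\begin{equation}\label{eq:V}
V'=(u,x)_\rho,\qquad pV-\frac\mu2\le\|x\|_\rho^2\le pV .
\end{equation}
Thus the friction exerted on the dilation field $x$ is an exact time derivative. Since $\lambda V\ge\cW(\varrho)$, the quantity
\[
H=\int\varrho\log\varrho+\lambda V-\cF_*
\]
satisfies, by Lemma \ref{lem:profile},
\begin{equation}\label{eq:H}
H\ge\cF(\varrho)-\cF_*\ge0,\qquad\lambda V\le2H+C .
\end{equation}
We also define
\[
\widetilde K=\frac12\int\rho\Big|u-\frac xt\Big|^2\dd x,\qquad
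A=K-\widetilde K=\frac Jt-\frac I{t^2},\qquad
Y=\widetilde K+S+H .
\]
Our aim is to show that $Y\to0$. By \eqref{eq:virial},
\begin{equation}\label{eq:A}
tA'=2\widetilde K+\int\rho\tr\Theta-(u,x)_\rho .
\end{equation}
The monotone quantity is
\begin{equation}\label{eq:Z}
Z=E-\frac Ap+\lambda V+N\log R-\cF_* .
\end{equation}
Expanding the squares gives two other expressions for it:
\begin{equation}\label{eq:Z2}
Z=Y+\Big(1-\frac1p\Big)A=\frac12\int\rho|w|^2\,\dd x+(p-1)\lambda^2I+S+H .
\end{equation}
All terms in the last expression are nonnegative, precisely because $\beta\le1$.

\begin{proposition}\label{prop:mono}
The function $Z$ is bounded on $[1,\infty)$ and has a limit as $t\to\infty$. Moreover,
\begin{equation}\label{eq:int}
\int_1^\infty\Big(\|w\|_\rho^2+Q+\frac{\widetilde K+S}{t}\Big)\dd t<\infty .
\end{equation}
The functions $V/t$ and $\widetilde K$ are bounded on $[1,\infty)$. If $\beta<1$, so are $K$, $I/t^2$ and $A$.
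\end{proposition}

\begin{proof}
Differentiate \eqref{eq:Z}, using \eqref{eq:E}, \eqref{eq:V} and \eqref{eq:A}:
\[
Z'\le-\|u\|_\rho^2+2\lambda(u,x)_\rho-p\lambda^2V-Q-2\lambda\widetilde K+\lambda\int\rho(N-\tr\Theta).
\]
Since $\|x\|_\rho^2\le pV$, the first three terms add up to at most $-\|w\|_\rho^2$. In the fluid case we have therefore proved
\[
Z'+\|w\|_\rho^2+2\lambda\widetilde K\le0 .
\]
In the kinetic case, \eqref{eq:v2} and Young's inequality give
\[
\lambda\int\rho(N-\tr\Theta)\le-2\lambda S+\frac Q2+\frac N2\lambda^2\int\frac\rho a .
\]
By Jensen's inequality, applied twice, and by \eqref{eq:H} and \eqref{eq:Z2},
\[
\int\frac\rho a\le\frac1\mu\iint\langle x-y\rangle^\beta\rho(x)\rho(y)\le CV^{\beta/p}\le Ct^{\beta/p}(1+Z).
\]
Hence
\[
Z'+\|w\|_\rho^2+\frac Q2+2\lambda(\widetilde K+S)\le Ct^{-2+\beta/p}(1+Z).
\]
The coefficient on the right is integrable on $[1,\infty)$, because $\beta<1<p$ in the kinetic case.

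In both cases Gronwall's lemma shows that $Z$ is bounded and converges, and that \eqref{eq:int} holds. The remaining bounds follow from \eqref{eq:H} and \eqref{eq:Z2}. For $\beta=1$ we use that $w=u-x/t$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymp}
The energy estimate controls only the velocity. We now use the cross term to force the density to its profile.

\subsection{Heavy tails}
We keep the notation of Section \ref{sec:mono}.

\begin{proposition}\label{prop:heavy}
Let $0<\beta\le1$, with $\beta<1$ in the kinetic case. Then $Y(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix $0<\eps\le\frac12$. Let $\nu=c_r(1-|y|/r)_+B_\beta$ have mass one, with $r$ so large that $\cF(\nu)\le\cF_*+\eps$. This choice is possible by dominated convergence, and $\nu$ meets the assumptions of Lemma \ref{lem:P}. Put
\[
\xi=x-RT,\qquad\Xi=A-\frac Rt\cC'=\frac1t\int\rho u\cdot\xi\,\dd x-\frac I{t^2}.
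\]

\smallskip
\noindent\textbf{Step 1}: Dissipation of the density. We claim that for $t\ge1$
\begin{equation}\label{eq:Xi}
t\,\Xi'\le-Y+(2N+2)\eps+G,\qquad\text{where}\quad\int_1^\infty|G|\,\frac{\dd t}t<\infty .
\end{equation}
By \eqref{eq:A} and \eqref{eq:cross},
\begin{equation}\label{eq:Xi1}
t\,\Xi'\le2\widetilde K+\int\rho\tr\Theta-R\cP-\lambda(x,\xi)_\rho-(w,\xi)_\rho+\Big(1-\frac1p\Big)\frac Rt\cC' .
\end{equation}
The convexity of $W$ and the bound $W(z)\le\frac\mu p(1+|z|^p)$ give
\begin{align}
\lambda(x,\xi)_\rho&=\frac\lambda2\iint\nabla W(x-y)\cdot\big(x-y-RT(x)+RT(y)\big)\rho(x)\rho(y)\notag\\
&\ge\lambda V-\frac\lambda2\iint W\big(RT(x)-RT(y)\big)\rho(x)\rho(y)
\ge\lambda V-\cW(\nu)-\mu\lambda .\label{eq:Xi2}
\end{align}
Next, $\lambda\|x\|_\rho^2\le V/t\le C$ and $\lambda R^2=R^\beta/\mu\le Ct$. Hence \eqref{eq:P2} yields
\[
\lambda\|\xi\|_\rho^2\le C+C_\nu\big((R\cP)^\beta+tQ\big)\le C_\nu(1+R\cP+tQ).
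\]
By Young's inequality,
\begin{equation}\label{eq:Xi3}
|(w,\xi)_\rho|\le\eps(1+R\cP+tQ)+C_\eps t\|w\|_\rho^2 .
\end{equation}
Insert \eqref{eq:P1}, \eqref{eq:Xi2} and \eqref{eq:Xi3} into \eqref{eq:Xi1}. The two terms $\eps R\cP$ cancel. The entropy and interaction terms combine to
\[
\cF(\nu)-\int\varrho\log\varrho-\lambda V\le\eps-H .
\]
We obtain \eqref{eq:Xi} with
\[
G=3\widetilde K+3S+tQ+C_\eps t\|w\|_\rho^2+\mu\lambda+\Big(1-\frac1p\Big)\frac Rt|\cC'| .
\]
The first five terms are integrable against $\dd t/t$ by \eqref{eq:int} and the definition of $\lambda$. The last term vanishes if $\beta=1$. If $\beta<1$, it is $O(t^{1/p-1})$, because $|\cC'|\le r\sqrt{2K}\le C_\nu$. This proves the claim.

\smallskip
\noindent\textbf{Step 2}: The case $\beta=1$. Here $Y=Z$ has a limit $Y_\infty$. Since $R/t=1/\mu$ and $\widetilde K$ is bounded,
\[
\Xi\ge K-\widetilde K-\frac r\mu\sqrt{2K}\ge-C_\nu .
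\]
If $Y_\infty>(2N+2)\eps$, then \eqref{eq:Xi} gives $\Xi\to-\infty$, which is impossible. As $\eps$ is arbitrary, $Y_\infty=0$.

\smallskip
\noindent\textbf{Step 3}: Slow variation for $\beta<1$. Now $Y$ is not monotone, and we must exclude a return of energy from the far field. Call a function $g$ \emph{negligible} if $\int_t^{Lt}|g(\tau)|\,\dd\tau/\tau\to0$ as $t\to\infty$, for every $L>1$. Functions in $L^1(\dd t/t)$ or $L^2(\dd t/t)$ are negligible, and so are functions that tend to zero.

By \eqref{eq:int} and \eqref{eq:v3}, the functions $\widetilde K$ and $\int\rho(\tr\Theta-N)$ are negligible. So is $(w,x)_\rho$, since it is bounded in absolute value by $C\sqrt t\,\|w\|_\rho$. By \eqref{eq:V},
\[
t\Big(\frac Vt\Big)'=(u,x)_\rho-\frac Vt=(w,x)_\rho+O(t^{-1})
\]
is negligible. It then follows from \eqref{eq:A} that $tA'-(N-V/t)$ is negligible. Integrating both facts over $[t,Lt]$ gives
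\[
A(Lt)-A(t)=\Big(N-\frac{V(t)}t\Big)\log L+o(1).
\]
Since $A$ is bounded and $L$ is arbitrary, $V/t\to N$. Hence $tA'$ is itself negligible. Since $Z$ converges and $Y=Z-(1-\frac1p)A$, we conclude that
\begin{equation}\label{eq:slow}
\operatorname*{ess\,sup}_{t\le\tau\le Lt}|Y(\tau)-Y(t)|\to0\qquad\text{for every }L>1 .
\end{equation}

\smallskip
\noindent\textbf{Step 4}: Conclusion for $\beta<1$. By Proposition \ref{prop:mono}, $|\Xi|\le C_\nu$ on $[1,\infty)$. Integrate \eqref{eq:Xi} against $\dd\tau/\tau$ over $[t,Lt]$ and use \eqref{eq:slow}:
\[
\limsup_{t\to\infty}Y(t)\le(2N+2)\eps+\frac{2C_\nu}{\log L}.
\]
Let $L\to\infty$, and then $\eps\to0$.
\end{proof}

\subsection{Thin tails}
Here we are in the fluid case with $\beta>1$, and $R$ is as in Theorem \ref{thm:euler}(2). Then $(R')^2=2\log R$. We redefine
\[
\lambda=\frac{R'}R,\qquad w=u-\lambda x,\qquad K_w=\frac12\int\rho|w|^2\,\dd x,\qquad
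Z=K_w+\int\varrho\log\frac\varrho\cM\,\dd y .
\]
This is the modulated energy of \cite{CCH}.

\begin{proposition}\label{prop:thin}
If $\beta>1$, then $Z(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: Energy estimate. We have
\[
Z=E-\lambda J+(\lambda^2+R^{-2})I+N\log R+\frac N2\log2\pi,\qquad\lambda'=R^{-2}-\lambda^2 .
\]
Hence \eqref{eq:E} and \eqref{eq:virial} give
\[
Z'\le-\|u\|_\rho^2+\lambda(u,x)_\rho-2\lambda K_w\le-\frac12\|u\|_\rho^2-2\lambda K_w+\frac12\lambda^2\|x\|_\rho^2 .
\]
With $q=(2-\beta)_+<1$ we have $\phi(z)|z|^2\le\mu|z|^q$. Also $\int|y|^2\varrho\le C(1+Z)$, as in Lemma \ref{lem:profile}(1). Thus $\|x\|_\rho^2\le CR^q(1+Z)$. The function $\lambda^2R^q$ is integrable on $[1,\infty)$. By Gronwall's lemma, $Z$ is bounded and has a limit $Z_\infty$, and
\begin{equation}\label{eq:int2}
\int_1^\infty\big(\|u\|_\rho^2+\lambda K_w\big)\dd t<\infty,\qquad\|x\|_\rho^2\le CR\quad(t\ge1).
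\end{equation}

\smallskip
\noindent\textbf{Step 2}: Dissipation of the density. Fix $0<\eps\le\frac12$, and take $\nu=c_r(1-|y|/r)_+\cM$ with $\int\nu\log(\nu/\cM)\le\eps$. Put $\xi=x-RT$ and
\[
M=\int\rho w\cdot\xi\,\dd x=J-2\lambda I-R\cC'+R'\cC,\qquad d=\frac I{R^2}-\frac{\cC}R .
\]
Then $d'=M/R^2$. By Step 1, $|M|\le C_\nu R$ and $|d|\le C_\nu$. From \eqref{eq:virial} and \eqref{eq:cross},
\[
M'\le2K_w+N-R\cP-\int\rho\,\frac xR\cdot\Big(\frac xR-T\Big)\dd x-(u,\xi)_\rho .
\]
The integral is at least $\frac12\int|y|^2\varrho-\frac12\int|y|^2\nu$. By \eqref{eq:P2} and \eqref{eq:int2} we have $\|\xi\|_\rho^2\le C_\nu R(1+R\cP)$, so
\[
|(u,\xi)_\rho|\le\eps(1+R\cP)+C_\eps R\|u\|_\rho^2 .
\]
Together with \eqref{eq:P1}, these bounds give
\[
M'\le-Z+(2N+2)\eps+3K_w+C_\eps R\|u\|_\rho^2 .
\]
The function $\Xi=M/(RR')+d$ is bounded on $[1,\infty)$. Since $(RR')'=(R')^2+1$,
\[
\Xi'=\frac{M'}{RR'}-\frac M{(RR')^2}
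\le\frac{-Z+(2N+2)\eps}{RR'}+\frac{3\lambda K_w}{(R')^2}+\frac{C_\eps\|u\|_\rho^2}{R'}+\frac{C_\nu R''}{(R')^2}.
\]
The last three terms are integrable on $[1,\infty)$. The weight $1/(RR')=(\log R')'$ is not. Hence $Z_\infty\le(2N+2)\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of Theorems \ref{thm:euler} and \ref{thm:kinetic}}
Let $\beta\le1$. Proposition \ref{prop:heavy} and \eqref{eq:H} give $\widetilde K\to0$, $S\to0$ and $\cF(\varrho(t))\to\cF_*$. The densities $\varrho(t)$ are centered by \eqref{eq:center}, so Lemma \ref{lem:profile}(3) yields \eqref{eq:heavy}. For $\beta>1$, statement \eqref{eq:thin} is Proposition \ref{prop:thin}. In both cases Pinsker's inequality gives convergence in $L^1$.

If $\beta<1$, then $\|x/t\|_{L^p(\rho)}\le CR/t\to0$, while $\|x/t\|_{L^2(\rho)}$ is bounded by Proposition \ref{prop:mono}. By interpolation and \eqref{eq:heavy}, $\|u\|_{L^q(\rho)}\to0$ for $1\le q<2$. If $\beta=1$, then $x/t=x/(\mu R)$, and \eqref{eq:heavy} gives the limit stated in \eqref{eq:threshold}. If $\beta>1$, then
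\[
\int\rho|u|\ge R'\int|y|\varrho-\sqrt{2K_w}\to\infty ,
\]
because $R'\to\infty$ and $\varrho\to\cM$ in $L^1$. Theorem \ref{thm:euler} is proved.

In the kinetic case, the chain rule for relative entropy gives
\[
\iint f\log\frac f{\bar\rho\,\cM(v-x/t)}=\int\rho\log\frac\rho{\bar\rho}+S+\widetilde K\to0 .
\]
The $L^1$ statement in \eqref{eq:kin} follows from Pinsker's inequality and the bound
\[
\big\|\bar\rho\,\cM(v-x/t)-\bar\rho\,\cM(v)\big\|_{L^1}\le\int\bar\rho\,\frac{|x|}t\,\dd x\le\frac{CR}t\to0 .
\]
Existence is proved in the appendix, and this completes the proof of Theorem \ref{thm:kinetic}. \qed

\appendix
\section{Existence of kinetic solutions}
Let $f_0$ be as in Theorem \ref{thm:kinetic}. We use a standard splitting scheme, followed by renormalization in the sense of DiPerna and Lions \cite{DL}.

\smallskip
\noindent\textbf{Step 1}: Approximation. Let $\chi_h(t)$ take the values $2$ and $0$ alternately on consecutive intervals of length $h$. We solve
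\[
\partial_tf^h+\chi_h\,v\cdot\nabla_xf^h=(2-\chi_h)\Div_v\big(a^h\nabla_vf^h+(a^hv-b^h)f^h\big),\qquad f^h(0)=f_0,
\]
where $a^h,b^h$ are computed from $f^h$ as in \eqref{eq:FPA}. Where $\chi_h=2$, this is free transport. Where $\chi_h=0$, the density and $a^h$ do not change, and the momentum solves the linear equation $\partial_tm=2(\rho\,\phi*m-a^hm)$ in $L^1$. This determines $b^h$. For each $x$, the function $f^h$ is then given by the Gaussian kernel of an Ornstein-Uhlenbeck equation in $v$.

The mass is conserved, $0\le f^h\le e^{2N\mu t}\|f_0\|_{L^\infty}$, and
\begin{gather*}
\frac{\dd}{\dd t}\iint|v|^2f^h\le4N\mu,\qquad
\frac{\dd}{\dd t}\Big(\iint|x|^2f^h\Big)^{1/2}\le2\Big(\iint|v|^2f^h\Big)^{1/2},\\
\frac{\dd}{\dd t}\iint(f^h)^2+2(2-\chi_h)\iint a^h|\nabla_vf^h|^2\le2N\mu\iint(f^h)^2 .
\end{gather*}
The moment bound keeps $a^h$ away from zero on compact sets, uniformly in $h$.

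Along a subsequence, $f^h$ and $vf^h$ converge weakly in $L^1$, locally uniformly in time. Hence $a^h$ and $b^h$ converge locally uniformly. Since $\chi_h\rightharpoonup1$, the limit $f$ solves \eqref{eq:FPA} with initial value $f_0$ and obeys the same $L^\infty$ and moment bounds. In particular $\iint f|\log f|$ is locally bounded in time. Also $\nabla_vf\in L^2_{\rm loc}$, as the weak limit of $(2-\chi_h)\nabla_vf^h$.

\smallskip
\noindent\textbf{Step 2}: The entropy identity. Mollify the equation in $(x,v)$. The commutator with $v\cdot\nabla_x$ tends to zero in $L^2_{\rm loc}$ by \cite[Lemma II.1]{DL}. The mollifications of $\nabla_vf$ and of the flux $a\nabla_vf+(av-b)f$ converge in $L^2_{\rm loc}$. So for $\Psi(z)=\int_0^z\log(\zeta+\delta)\,\dd\zeta$, with $\delta>0$, the function $\Psi=\Psi(f)$ satisfies
\[
\partial_t\Psi+v\cdot\nabla_x\Psi=a\Delta_v\Psi+\Div_v\big((av-b)\Psi\big)+Na\big(f\Psi'(f)-\Psi\big)-\frac{a|\nabla_vf|^2}{f+\delta}.
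\]
Since $|\Psi|\le C_\delta f$ on bounded time intervals, we can integrate over $\R^{2N}$ with the help of a cutoff. As $\delta\downarrow0$, we have $\Psi\downarrow f\log f-f$ and $f\Psi'(f)-\Psi\uparrow f$. Therefore
\[
\frac{\dd}{\dd t}\iint f\log f=N\int a\rho-\iint a\frac{|\nabla_vf|^2}f .
\]
Now test \eqref{eq:FPA} with $|v|^2/2$, removing the cutoff first in $x$ and then in $v$. This gives
\[
\frac{\dd}{\dd t}\iint\frac{|v|^2}2f=N\int a\rho-\iint a|v-u|^2f-\|u\|_\rho^2 .
\]
Since $\int(v-u)\cdot\nabla_vf\,\dd v=-N\rho$, the sum of these two identities is \eqref{eq:energyFPA} with equality. So $f$ is admissible. \qed

\end{document}
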